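\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diffp}{\operatorname{Diff}^+(S^1)}
\newcommand{\Levi}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\title{K\"ahler structures on the space of space curves}
\author{Claude}
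\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study K\"ahler metrics on the shape space of unparametrized space curves, for the almost complex structure that underlies the Marsden--Weinstein form. The Levi form of the length yields a two-parameter family of K\"ahler metrics of Sobolev order one, whose geodesic distance does not vanish. Together with the multiples of the $L^2$-metric, these are the only local K\"ahler metrics that are invariant under Euclidean motions. Once locality is dropped, every Sobolev order $r>1$ occurs on the space of knots. No K\"ahler metric is complete: circles can always be shrunk to a point, and knots of any type can be made to touch themselves, along paths of finite length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and background:}
The space $B_i=\Imm(S^1,\R^3)/\Diffp$ of unparametrized space curves, and its open subset $B_e$ of knots, carry three classical structures: the Marsden--Weinstein (MW) symplectic form \cite{MW}, the almost complex structure $J$ that rotates normal fields by a right angle, and the $L^2$-metric. They are compatible, and $J$ is formally integrable, so that together they form a K\"ahler structure in the sense of Brylinski \cite{Bry}. We always use the word K\"ahler in this formal sense, since holomorphic charts do not exist \cite{Lem}.

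As a means of comparing shapes this structure fails, because the geodesic distance of the $L^2$-metric vanishes identically \cite{MM05}. Shape analysis therefore works with Sobolev metrics. From order two on these are complete \cite{BMM,Bru}, and there is even a complete metric on embedded curves \cite{DRS}. It is natural to ask whether such a metric can still be K\"ahler, that is, for which inertia operators $L$ the 2-form
\[
\Omega(h,k)=\int_{S^1}\langle L_cJh,k\rangle\,ds
\]
is closed. This question was considered by Bauer, Ishida and Michor \cite[Appendix~A]{BIM}. They showed that non-constant conformal factors never work, and reported that they had found no non-conformal operator with a closed form. They obtained new symplectic structures by a different route, namely by modifying the Liouville form.

Other K\"ahler structures are known on related spaces, such as arclength parametrized loops \cite{MZ} and framed loops \cite{Nee}. The MW form has been extended to further classes of singular vorticities \cite{KMV}, and finite-dimensional complex submanifolds of $B_e$ are studied in \cite{DR}. On the shape space itself we know of no earlier K\"ahler metric of positive Sobolev order.

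\subsection*{Main contributions:}
We answer the question of \cite{BIM} for differential operators, and we settle the existence of K\"ahler metrics of higher order and of complete ones. Write $\nabla$ for the arclength derivative in the normal bundle. A metric is \emph{local} if $L_c$ is a differential operator whose coefficients depend on a finite jet of $c$. It is \emph{Euclidean} if it is invariant under orientation-preserving rigid motions.

\begin{maintheorem}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $a>0$ and $b\ge0$ the metric
\[
G^{a,b}_c(h,k)=\int_{S^1}a\langle h,k\rangle+b\langle\nabla h,\nabla k\rangle\,ds
\]
is K\"ahler on $B_i$. For $b>0$ its geodesic distance separates points.
\item Every local K\"ahler metric on $B_i$ or $B_e$ has Sobolev order at most one. The local Euclidean ones are exactly the metrics $G^{a,b}$.
\item For every real $r>1$ there is a Euclidean K\"ahler metric on $B_e$ whose inertia operator is a pseudodifferential operator equal to $(1-\nabla^2)^r$ up to terms of lower order. Its geodesic distance separates points.
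\item For every K\"ahler metric on $B_i$ or $B_e$ there is a path of finite length along which a circle shrinks to a point. For every K\"ahler metric on $B_e$, each knot type contains a path of finite length that converges to a curve with a double point. No Euclidean K\"ahler metric is geodesically complete.
\end{enumerate}
\end{maintheorem}

Part (a) is a short computation once one thinks of the length as a potential. The main work lies in (b) and (c), which pull in opposite directions. For (b) we derive a second-order identity satisfied by every K\"ahler metric. For a metric of order $m$ it contains a term of odd order $2m+1$, which has no sign. We show that positivity leaves a local metric of order $m\ge2$ nothing to balance this term with. For (c) we construct a potential from weighted lengths at all scales. It is a convex function of these lengths, with bounded gradient but with a very large Hessian at smooth curves. Part (d) requires neither locality nor, except in its last sentence, any symmetry. It is a Hartogs phenomenon, in the spirit of the theorems of Grauert \cite{Gra}, Ohsawa \cite{Ohs} and Diederich--Forn\ae ss \cite{DF} on complete K\"ahler domains.

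\subsection*{Future directions:}
The construction in (c) uses embeddedness, and we do not know whether it has a counterpart on all of $B_i$. The orders $0<r<1$ also remain open. It would be interesting to study the geodesics and Hamiltonian flows of the metrics $G^{a,b}$, which part (b) singles out, and to carry out the classification for submanifolds of codimension two in higher dimensions.

\subsection*{Structure of the article:}
Section~\ref{sec:potentials} introduces potentials and proves (a). The local metrics are classified in Section~\ref{sec:local}. Section~\ref{sec:higher} constructs the metrics of higher order, and Section~\ref{sec:incomplete} proves incompleteness.

\section{Potentials and K\"ahler structures}\label{sec:potentials}

\subsection*{The space of parametrized and unparametrized curves}
Let $S^1=\R/2\pi\Z$, and let $\Emb\subset\Imm\subset C^\infty(S^1,\R^3)$ be the open sets of embeddings and immersions. Their quotients by $\Diffp$ are $B_e$ and $B_i$. Smoothness is understood as in \cite{KM}. A function or form on $B_i$ means an invariant one on $\Imm$ that vanishes when an argument is tangent to the curve, so the orbifold points of $B_i$ play no role.

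For $c\in\Imm$ we write $ds=|c_\theta|d\theta$, $D_s=|c_\theta|^{-1}\p_\theta$, and $\ell(c)$ for the length. The unit tangent is $T=D_sc$ and the curvature vector is $\psi=D_s^2c$. Tangent vectors to $B_i$ are identified with normal fields $h$ along $c$. On them we have the commuting operators
\[
Jh=T\times h,\qquad \nabla h=(D_sh)^\perp=D_sh+\langle\psi,h\rangle T .
\]

A \emph{Hermitian form} $G$ is a smooth field of symmetric bilinear forms with $G(Jh,Jk)=G(h,k)$. We call it \emph{closed} if the 2-form $\Omega(h,k)=G(Jh,k)$ is closed. A \emph{K\"ahler metric} is a closed, positive definite Hermitian form; its 2-form is then weakly symplectic. The basic example is the $L^2$-metric $G^{1,0}$, whose 2-form is the MW form $\int\det(T,h,k)\,ds$.

\subsection*{The Levi form of a function}
Let $D^2F$ denote the second derivative of $F$ in the vector space $C^\infty(S^1,\R^3)$.

\begin{lemma}[Levi forms]\label{lem:levi}
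Let $F$ be a smooth function on $B_i$ or $B_e$. Then
\[
\Levi F(h,k)\coloneqq D^2F(h,k)+D^2F(Jh,Jk)\qquad(h,k\text{ normal})
\]
is a closed Hermitian form. Its 2-form is $-d\Theta^F$, where $\Theta^F(h)=dF(T\times h)$.
\end{lemma}

\begin{proof}
The 1-form $\Theta^F$ is invariant and vanishes on tangential fields, so it lives on shape space. Let $h,k$ be normal at $c$, and extend them as constant vector fields. The variation of $T$ in the direction $h$ is $\nabla h$, hence
\[
D_{c,h}\Theta^F(k)=D^2F(h,Jk)+dF(\nabla h\times k).
\]
The field $\nabla h\times k$ is tangential, so the last term vanishes. Therefore $-d\Theta^F(h,k)=D^2F(Jh,k)-D^2F(h,Jk)=\Levi F(Jh,k)$.
\end{proof}

\begin{lemma}[Weighted lengths]\label{lem:weighted}
For $f\in C^\infty(\R^3)$ let $\ell_f(c)=\int f(c)\,ds$. For normal $h$ we have $d\ell_f(h)=\int df(h)-f\langle\psi,h\rangle\,ds$ and
\begin{equation}\label{eq:weighted}
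\Levi\ell_f(h,h)=\int 2f|\nabla h|^2+4\,df(T)\langle h,\nabla h\rangle+\big(\Delta f+d^2f(T,T)\big)|h|^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $f(c)|c_\theta|$ gives the first formula and
\[
D^2\ell_f(h,h)=\int d^2f(h,h)-2\,df(h)\langle\psi,h\rangle+f|\nabla h|^2\,ds .
\]
Adding the same expression for $Jh$, we obtain
\[
\Levi\ell_f(h,h)=\int\big(\Delta f-d^2f(T,T)-2\,df(\psi)\big)|h|^2+2f|\nabla h|^2\,ds .
\]
Now substitute $df(\psi)=D_s(df(T))-d^2f(T,T)$ and integrate by parts.
\end{proof}

The curvature of $c$ does not appear in \eqref{eq:weighted}. This will be essential in Section~\ref{sec:higher}.

\subsection*{The K\"ahler structures induced by the length}
Recall the Fr\'echet distance $d_F(c_0,c_1)=\inf_{\varphi\in\Diffp}\|c_0-c_1\circ\varphi\|_\infty$, which separates the points of $B_i$.

\begin{theorem}[The K\"ahler metrics $G^{a,b}$]\label{thm:first}
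For all $a,b\in\R$ the form $G^{a,b}$ is closed. It is a K\"ahler metric if and only if $a>0$ and $b\ge0$. If $a,b>0$ and the image of $c_0$ has diameter $\delta$, then the geodesic distance satisfies
\[
\operatorname{dist}(c_0,c_1)\ge\Big(\frac1{a\delta}+\frac1{2\sqrt{ab}}\Big)^{-1/2}\min\Big\{d_F(c_0,c_1),\frac\delta4\Big\}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:weighted} with $f=1$ we have $G^{a,b}=aG^{1,0}+\frac b2\Levi\ell$, which is closed. Parallel fields along a circle show that $a>0$ is necessary for positivity, and rapidly oscillating fields show that $b\ge0$ is. These conditions are clearly sufficient.

For a normal field $h$ we have
\[
\|h\|_\infty^2\le\frac1\ell\int|h|^2ds+\int|h||\nabla h|\,ds\le\Big(\frac1{a\ell}+\frac1{2\sqrt{ab}}\Big)G^{a,b}(h,h).
\]
Any path in $B_i$ starting at $c_0$ has a lift $c_t$ with normal velocity. As long as $\|c_t-c_0\|_\infty\le\delta/4$, the curve $c_t$ has diameter at least $\delta/2$, and so $\ell(c_t)\ge\delta$. Integrating the inequality up to the first time at which $\|c_t-c_0\|_\infty=\delta/4$, or up to the end of the path, proves the claim.
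\end{proof}

\begin{example}[The Hamiltonian flow of the length]
The inertia operator of $G^{a,b}$ is $a-b\nabla^2$. For $b>0$ it is a non-conformal operator of the kind sought in \cite[Appendix~A]{BIM}. The Hamiltonian vector field of $\ell$ is
\[
(a-b\nabla^2)^{-1}\big(D_sc\times D_s^2c\big),
\]
a smoothed version of the binormal flow.
\end{example}

\section{K\"ahler structures induced by local operators}\label{sec:local}

We let $i$ act on normal fields as $J$. A Hermitian form is \emph{local} if
\[
G_c(h,k)=\int\langle L_ch,k\rangle\,ds,\qquad L_c=\sum_{j=0}^na_j\nabla^j ,
\]
where the complex coefficients $a_j$ are smooth functions of $c,D_sc,\dots,D_s^nc$.

Suppose that $G\neq0$ is positive semidefinite. The principal symbol of $L$ is then real and non-negative, so the highest non-zero coefficient has an even index $2m$. We call $m$ the \emph{Sobolev order} of $G$, and we put $\sigma=(-1)^ma_{2m}$. Thus $\sigma\ge0$ and $\sigma\not\equiv0$. We do not assume that $L$ is elliptic.

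\begin{theorem}[Classification of local structures]\label{thm:local}
Let $G\ne0$ be a local, closed, positive semidefinite Hermitian form on $B_i$ or $B_e$. Then $m\le1$. If $G$ is Euclidean, then $G=G^{a,b}$ with $a,b\ge0$.
\end{theorem}

A local form on $B_e$ extends to $B_i$ by the same formula. The extension is closed and semidefinite, because embeddings are dense. We may thus work on $B_i$.

\subsection*{The K\"ahler condition in a moving frame}
We use the manifold of pairs $(c,e)$, where $e$ is a unit normal field along $c$. Normal fields are written as complex functions in the frame $(e,Je)$, as in the Hasimoto transform \cite{Has}. Then $\langle h,k\rangle=\re(\bar hk)$ and $\nabla=D_s+i\langle D_se,Je\rangle$.

A fixed function $u\in C^\infty(S^1,\C)$ defines a vector field $X_u$ on this manifold by
\[
X_uc=(\re u)\,e+(\im u)\,Je,\qquad X_ue=-\langle\nabla u,e\rangle T .
\]
We have $X_uT=\nabla u$ and $X_u\langle e_\theta,Je\rangle=\im(\bar\psi\nabla u)|c_\theta|$. This gives the variation formulas
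\begin{equation}\label{eq:var}
\begin{gathered}
X_u\,ds=-\langle\psi,u\rangle ds,\qquad X_u\psi=\nabla^2u+\langle\psi,u\rangle\psi,\\
[X_u,\nabla]=\langle\psi,u\rangle\nabla+i\im(\bar\psi\nabla u).
\end{gathered}
\end{equation}
For fixed functions $h,k$ we regard $G(h,k)$ as a function of $(c,e)$, and likewise
\[
H(h,k)=G(h,k)+iG(h,ik),
\]
which is complex linear in $h$ and antilinear in $k$. We set
\begin{gather*}
\p_u=\tfrac12(X_u-iX_{iu}),\qquad\bar\p_u=\tfrac12(X_u+iX_{iu}),\qquad\Delta_u=X_u^2+X_{iu}^2,\\
R_hu=i\im(\bar h\nabla h)\nabla u-\tfrac12|\nabla h|^2u .
\end{gather*}

\begin{lemma}[K\"ahler identities]\label{lem:identity}
Every closed Hermitian form satisfies
\begin{align}
\p_uH(h,k)&=\p_hH(u,k),\label{eq:first}\\
\Delta_uG(h,h)+4G(R_uh,h)&=\Delta_hG(u,u)+4G(R_hu,u).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
In this proof a prime denotes $\nabla$. From the definition of $X_u$,
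\[
[X_u,X_h]c=\xi T,\qquad\langle[X_u,X_h]e,Je\rangle=\rho,
\]
where $\xi=\langle u,h'\rangle-\langle h,u'\rangle$ and $\rho=\im(\overline{u'}h')$. The bracket is thus an infinitesimal reparametrization combined with a rotation of the frame. In particular it lies in the kernel of $\Omega$, and $d\Omega=0$ says that the cyclic sum of $X_u\Omega(h,k)$ vanishes. We have $-2i\Omega(h,k)=H(h,k)-H(k,h)$. The part of the cyclic sum that is linear in $u,h$ and antilinear in $k$ is \eqref{eq:first}.

Since $G$ is invariant under reparametrizations, we have for fixed $k_1,k_2$
\[
[X_u,X_h]H(k_1,k_2)=H(Ak_1,k_2)+H(k_1,Ak_2),\qquad A=i\rho-\xi\nabla .
\]
The part that is antilinear in $u$ and linear in $h$ reads
\[
[\bar\p_u,\p_h]H(k_1,k_2)=H(A_1k_1,k_2)+H(k_1,A_2k_2),
\]
with
\[
A_1=\tfrac12\overline{u'}h'-\tfrac12(\bar uh'-h\overline{u'})\nabla,\qquad
A_2=-\tfrac12u'\overline{h'}-\tfrac12(u\overline{h'}-\bar hu')\nabla .
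\]
Note that $A_1u=-R_uh$ and $A_2h=R_hu$. Using \eqref{eq:first} and its complex conjugate, we get
\begin{align*}
\bar\p_u\p_uH(h,h)=\bar\p_u\p_hH(u,h)&=\p_h\bar\p_uH(u,h)+[\bar\p_u,\p_h]H(u,h)\\
&=\p_h\bar\p_hH(u,u)-H(R_uh,h)+H(u,R_hu).
\end{align*}
The real part of this equation is \eqref{eq:second}.
\end{proof}

\subsection*{Densities and high frequencies}
From now on $G$ is as in Theorem~\ref{thm:local}. Write $\mathbf f=(c,T,e)$, $\psi_j=\nabla^j\psi$ and $h_j=\nabla^jh$. A \emph{density of level $N\ge2$} for $G$ is a smooth function
\[
Q(\mathbf f;\psi_0,\dots,\psi_{N-2};h_0,\dots,h_N)
\]
with $G(h,h)=\int Q\,ds$, which is a Hermitian quadratic form in $(h_0,\dots,h_N)$ and is unchanged when the normal frame is rotated. The function $\langle Lh,h\rangle$ is a density of every sufficiently large level. It does not depend on $\mathbf f$ if $G$ is Euclidean. We denote the top variables by $p=\psi_{N-2}$ and $q=h_N$, and all other variables by $y$.

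We test $G$ on fields supported in $I=(0,1)\subset S^1$, and on framed curves that have unit speed and parallel frame on $I$. Then $\nabla=\p_s$ on $I$. The function $\psi$ on $\bar I$ and the frame $\mathbf f(0)$ can be prescribed freely, since every arc extends to a closed immersed curve. In particular, every value of $(y,p,q)$ occurs at $s=\frac12$ for suitable data.

\begin{lemma}[High frequency expansions]\label{lem:high}
Fix such data $c,e,h$, and let $u=u_0e^{iKs}$ with $u_0\in C_c^\infty(I)$ and $K\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item We have
\[
\Delta_uG(h,h)=-4K^{2m+1}\int\sigma\im(\bar hh_1)|u_0|^2ds+O(K^{2m}+K^2).
\]
\item If $G$ has a density $Q$ of level $N$, then $\Delta_uG(h,h)=O(K^{2N})$. If moreover $Q=Q_0(y,p)+\langle Q_1(y),q\rangle$, then
\[
\Delta_uG(h,h)=K^{2N}\int(\Delta_pQ_0)\,|u_0|^2ds+O(K^{2N-1}),
\]
where $\Delta_p$ is the Laplacian in $p\in\C$.
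\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use \eqref{eq:second}. The variations of $L$ are differential operators of order at most $2m$, so $\Delta_hG(u,u)=O(K^{2m})$. Next, $G(R_uh,h)=\int\langle R_uh,Lh\rangle ds=O(K^2)$. Finally, $R_hu=-K\im(\bar hh_1)u+O(1)$ and $Lu=\sigma K^{2m}u+O(K^{2m-1})$, which gives the main term.

(b) By \eqref{eq:var} and induction, $X_uh_j$ is a sum of products of derivatives of $\psi,u,h$ or their conjugates, with one factor of each and $j$ derivatives in total. The difference $X_u\psi_j-\nabla^{j+2}u$ is a similar sum with factors $\psi,\psi,u$. Also $X_u\mathbf f=O(K)$ and $X_u\,ds=O(1)$. Hence
\[
X_up=(iK)^Nu+O(K^{N-1}),\qquad X_uq=O(K^N),\qquad X_uy=O(K^{N-1}).
\]
We apply $X_u$ once more. The variations $X_u^2\mathbf f$ and $X_u^2ds$ are $O(K^2)$, we have $X_u^2\psi_j=O(K^{j+2})$, and
\[
X_u^2h_j=\sum_{l<j}\nabla^{j-1-l}\Big(\langle\nabla^2u,u\rangle\nabla+i\im\big(\overline{\nabla^2u}\,\nabla u\big)\Big)\nabla^lh+O(K^j).
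\]
The exponentials cancel in the two coefficients, so this sum is $O(K^3)$. All second variations are therefore $O(K^N+K^3)=O(K^{2N-1})$.

By the chain rule, only the Hessian of $Q$ in $(p,q)$ contributes to $\Delta_uG(h,h)$ at order $K^{2N}$. Under the additional assumption only its $pp$-block is non-zero. Adding the contributions of $u$ and $iu$ gives the trace of this block.
\end{proof}

\subsection*{Reduction of the level}
The next lemma is where positivity enters. We test with rapid oscillations, as in the classical proofs that convexity is necessary for lower semicontinuity; see \cite{Dac}.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $Q$ be a density of level $N\ge2$ with $N>m$. Then $Q$ is an affine function of $(p,q)$. If $N\ge3$, then $G$ has a density of level $N-1$, which is independent of $\mathbf f$ if $Q$ is.
\end{lemma}

\begin{proof}
The coefficient of $|q|^2$ in $Q$ is, up to sign, the coefficient of $\nabla^{2N}$ in $L$. It vanishes because $N>m$. Thus $Q=Q_0(y,p)+\langle Q_1(y,p),q\rangle$.

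Let $\chi\in C_c^\infty(I,\R)$, and let $z=(z_1,z_2)\colon\R/\Z\to\C^2$ be smooth with mean zero. Write $z^{(-j)}$ for the $j$-th periodic primitive with mean zero. We replace $\psi$ and $h$ by
\[
\psi+K^{2-N}\chi\,z_1^{(2-N)}(Ks),\qquad h+K^{-N}\chi\,z_2^{(-N)}(Ks),
\]
keeping $\mathbf f(0)$ fixed. The top variables change by $\chi z(Ks)+O(1/K)$, and $y$ converges uniformly to its old value as $K\to\infty$. For the frame $\mathbf f$ this holds because it solves a linear ODE whose coefficients are bounded and converge weakly. Since $G\ge0$, we obtain in the limit
\begin{equation}\label{eq:osc}
\int_I\int_0^1Q\big(y,\;p+\chi z_1(t),\;q+\chi z_2(t)\big)\,dt\,ds\ge0 .
\end{equation}

\emph{Step 1: $Q_1$ does not depend on $p$.} Take $z=(\ep w_1,\lambda w_2)\cos2\pi t$ with $w_1,w_2\in\C$. The left side of \eqref{eq:osc} is affine in $\lambda\in\R$, so the coefficient of $\lambda$ vanishes. Differentiating this coefficient at $\ep=0$ gives $\int\chi^2\langle d_pQ_1(w_1),w_2\rangle ds=0$. As $\chi$ and the data are arbitrary, $d_pQ_1=0$.

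\emph{Step 2: $Q_0$ is harmonic in $p$.} We have $2N>2m+1$ and $2N>2$. Comparing the two parts of Lemma~\ref{lem:high} therefore gives $\Delta_pQ_0=0$.

\emph{Step 3: $Q_0$ is affine in $p$.} By Step 2, $Q_0(y,p+\zeta)=\re\sum_{j\ge0}b_j(y,p)\zeta^j$ for all $\zeta\in\C$, where $b_2=\p_p^2Q_0$ is the second Wirtinger derivative. Take $z_2=0$, and let $z_1=\lambda e^{i\vartheta(t)}$ run once through a circle at such a speed that $dt=\big(1+\frac12\cos(2\vartheta-\vartheta_0)\big)d\vartheta/2\pi$. For $j\ge1$ the mean of $z_1^j$ is zero, except that $z_1^2$ has mean $\frac14\lambda^2e^{i\vartheta_0}$. So \eqref{eq:osc} becomes
\[
G(h,h)+\frac{\lambda^2}4\re\Big(e^{i\vartheta_0}\int\chi^2b_2\,ds\Big)\ge0
\]
for all $\lambda$ and $\vartheta_0$. Hence $b_2=0$. Together with Step 2, this shows that all second derivatives of $Q_0$ in $p$ vanish. The first claim is proved.

\emph{Step 4: integration by parts.} Let $N\ge3$. Split $y=(y_0,w)$ with $w=(\psi_{N-3},h_{N-1})\in\C^2$, so that $(p,q)=w_s$. By the first claim,
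\[
Q=Q_*(y)+\eta_{(y_0,w)}(w_s),
\]
where $\eta$ is a real 1-form on $\C^2$ that depends on the parameter $y_0$. This time we replace $\psi$ and $h$ by
\[
\psi+K^{3-N}\chi\,z_1^{(3-N)}(Ks),\qquad h+K^{1-N}\chi\,z_2^{(1-N)}(Ks).
\]
Then $w$ changes by $\chi z(Ks)+O(1/K)$, its derivative changes by $K\chi\dot z(Ks)+O(1)$, and $y_0$ converges uniformly. Dividing $G(h,h)\ge0$ by $K$ and passing to the limit, we find
\[
\int_I\int_0^1\eta_{(y_0,\,w+\chi z(t))}\big(\chi\dot z(t)\big)\,dt\,ds\ge0 .
\]
Reversing the loop $z$ changes the sign, so the integral is zero. For $z=\ep(v_1\cos2\pi t+v_2\sin2\pi t)$ with $v_1,v_2\in\C^2$, it equals $\pi\ep^2\int\chi^2d_w\eta(v_1,v_2)\,ds+O(\ep^3)$. Thus $d_w\eta=0$, and $\eta=d_wS$ for
\[
S(y_0,w)=\int_0^1\eta_{(y_0,tw)}(w)\,dt .
\]
Like $Q$, the function $S$ is a Hermitian quadratic form in the $h_j$ and is unchanged by rotations of the frame. It is independent of $\mathbf f$ if $Q$ is. In a parallel frame the derivative of $y_0$ is a function of $y$. Hence $Q-D_sS$ depends on $y$ only, and it is a density of level $N-1$.
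\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $m\ge2$. Repeated use of Lemma~\ref{lem:reduce} gives a density of level $m$. By Lemma~\ref{lem:high}(b) we then have $\Delta_uG(h,h)=O(K^{2m})$. By Lemma~\ref{lem:high}(a) this forces $\sigma\im(\bar hh_1)=0$ for all data. So $\sigma\equiv0$, a contradiction. Hence $m\le1$.

Now let $G$ be Euclidean. By Lemma~\ref{lem:reduce} it has a density $Q(\psi;h_0,h_1,h_2)$ of level two, which is affine in $\psi$. This density is invariant under multiplying all the $h_j$ by a unit complex number, and also under multiplying both $\psi$ and the $h_j$ by one. It is therefore invariant under rotating $\psi$ alone. Being affine, it does not depend on $\psi$. Thus $L$ has constant coefficients, and since it is self-adjoint of order at most two,
\[
L=a-i\beta\nabla-b\nabla^2\qquad\text{with }a,\beta,b\in\R .
\]
As $G^{a,b}$ is closed, the form $H'(h,k)=-i\beta\int(\nabla h)\bar k\,ds$ must satisfy \eqref{eq:first}. By \eqref{eq:var},
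\[
\p_uH'(h,k)=\frac\beta{2i}\int\bar\psi\,(\nabla u)\,h\bar k\,ds ,
\]
which is symmetric in $u$ and $h$ only if $\beta=0$. So $G=G^{a,b}$, and $a,b\ge0$ follows as in Theorem~\ref{thm:first}.
\end{proof}

\section{K\"ahler structures of higher order}\label{sec:higher}

Theorem~\ref{thm:local} rules out potentials such as $\int|\psi|^2ds$. In this section we show that the obstruction disappears for nonlocal potentials.

\begin{theorem}[K\"ahler metrics of every order]\label{thm:higher}
Let $r>1$. There are a smooth Euclidean function $F$ on $B_e$ and a constant $\Lambda>0$ such that $G=\Lambda G^{1,1}+\Levi F$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $G\ge\frac\Lambda2G^{1,1}$. In particular, $G$ is a K\"ahler metric and its geodesic distance separates points.
\item $G_c(h,k)=\int\langle L_ch,k\rangle ds$, where $L_c$ is a pseudodifferential operator and $L_c-(1-\nabla^2)^r$ has order at most $\max\{2r-1,2\}<2r$.
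\end{enumerate}
Consequently, $G_c$ is equivalent to the $H^r$ inner product, and $L_c$ is bijective on smooth normal fields.
\end{theorem}

\subsection*{The potential}
We use coordinates $(y,z)\in\R^2\times\R$. Fix an integer $\nu>2r$ and put $\gamma=\nu-2r>0$. We choose three smooth functions.
\begin{itemize}
\item A function $0\le f_1\le2$, supported in $\{|y|<\frac1{200},\,|z|<1\}$, whose integral along the $z$-axis is $2$.
\item A function $f_2(y,z)=\chi(y)\varphi(z)$ with $|f_2|\le\frac1{16}$. Here $\chi$ is supported in $\{|y|<1\}$ and equals $1$ for $|y|\le\frac12$, and $\varphi=\phi^{(\nu+1)}$ for some non-zero $\phi\in C_c^\infty(-1,1)$.
\item A convex function $\Xi$ on $\R$ that vanishes on $(-\infty,1]$ and satisfies $0<\Xi'\le1$ on $(1,\infty)$.
\end{itemize}
For a point $x\in\R^3$, a rotation $A\in SO(3)$ and a scale $0<t\le1$, we define
\[
M_j=\frac1t\int_{S^1}f_j\Big(\frac{A^{-1}(c-x)}t\Big)ds,\qquad W=\sqrt{t^{2\nu}+M_2^2}\,.
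\]
With $dA$ the Haar measure, the potential will be a multiple of
\begin{equation}\label{eq:potential}
F_0(c)=\int\Xi(M_1+W)\,d\mathfrak m,\qquad d\mathfrak m=t^{\gamma-1}\,dx\,dA\,dt .
\end{equation}
It is invariant under reparametrizations and rigid motions.

The idea is as follows. The term $M_1$ is a convex cutoff, which selects the frames in which the curve runs close to the $z$-axis. In those frames $M_2$ is a local mean with vanishing moments, as in Littlewood--Paley theory, and so it is very small for a smooth curve. Near $M_2=0$ the function $W$ has second derivative of size $t^{-\nu}$, while its first derivative is bounded by $1$ everywhere.

Consider an arc whose endpoints lie outside the closed ball of radius $2$. We call it \emph{steep} if $z$ has non-vanishing derivative along it and $|y|<\frac12$ wherever $|z|\le1$. This is an open condition in $C^1$. On a steep arc, $f_2=\varphi(z)$ and $df_2=\varphi'(z)dz$, and these vanish near the endpoints. A straight arc with $\int f_1ds>\frac14$ meets the cylinder $\{|y|<\frac1{200},\,|z|<1\}$ in a segment of length more than $\frac18$, and so it is steep. Therefore
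\begin{equation}\label{eq:notsteep}
\int f_1\,ds+\Big|\int f_2\,ds\Big|\le\frac12\qquad\text{on every straight arc that is not steep.}
\end{equation}

\begin{lemma}[Smoothness of the potential]\label{lem:smooth}
The function $F_0$ is smooth on $\Emb$, and its derivatives can be computed under the integral sign.
\end{lemma}

\begin{proof}
It suffices to show that $\int\Xi(M_1+W)\,dx\,dA$ is a smooth function of $(t,c)\in[0,1]\times\Emb$. If $x$ has distance at least $2t$ from the curve, then $M_1=M_2=0$ and the integrand vanishes. So only $t=0$ needs attention.

Let $c$ vary in a small neighborhood of a given embedding, and let $t\le t_0$ with $t_0$ small. The remaining points $x$ can be written uniquely as $x=c(\theta)+tw$, with $w$ normal at $\theta$ and $|w|<2$. We have
\[
dx=t^2\big(1-t\langle\psi,w\rangle\big)\,dw\,ds ,
\]
and we express $w$ in a normal frame that depends smoothly on $c$. Since $c$ is embedded, there is a fixed $R$ such that all points of $c$ within distance $2t$ of $x$ have their parameter in $\theta+t(-R,R)$. Thus $M_j=\int_\Gamma f_j\,ds$ for the rescaled arc
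\[
\Gamma(\tau)=A^{-1}\Big(\int_0^\tau c_\theta(\theta+t\tau')\,d\tau'-w\Big),\qquad|\tau|\le R .
\]
This arc, and with it $M_j$, depends smoothly on $(t,c,\theta,w,A)$ up to $t=0$. At $t=0$ it is straight.

Near a parameter with $t=0$ at which $\Gamma$ is not steep, the integrand vanishes identically by \eqref{eq:notsteep}. Suppose now that $\Gamma$ is steep. Put
\[
n=Ae_3,\qquad\zeta=\langle n,c-x\rangle/t,\qquad Pg=D_s\big(g/\langle n,T\rangle\big).
\]
Integration by parts along the arc gives $\int\phi^{(j+1)}(\zeta)g\,ds=-t\int\phi^{(j)}(\zeta)Pg\,ds$. Hence
\begin{equation}\label{eq:small}
M_2=(-t)^{\nu+1}\int_{-R}^R\phi(\zeta)\,(P^{\nu+1}1)\,|c_\theta|\,d\tau ,
\end{equation}
where the integrand is evaluated at $\theta+t\tau$. So $m_2=M_2/t^{\nu+1}$ is smooth up to $t=0$, and so is $W=t^\nu\sqrt{1+t^2m_2^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
By the chain rule, $\Levi F_0=E_0+E_1+E_2$, where
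\begin{align*}
E_0(h,h)&=\int\Xi'\cdot\Big(\Levi M_1(h,h)+\frac{M_2}W\Levi M_2(h,h)\Big)d\mathfrak m,\\
E_1(h,h)&=\sum_{k\in\{h,Jh\}}\int\Xi''\cdot\Big(dM_1(k)+\frac{M_2}WdM_2(k)\Big)^2d\mathfrak m,\\
E_2(h,h)&=\sum_{k\in\{h,Jh\}}\int\Xi'\cdot\frac{t^{2\nu}}{W^3}\,dM_2(k)^2\,d\mathfrak m .
\end{align*}
Here $\Xi'$ and $\Xi''$ are evaluated at $M_1+W$.

\emph{Step 1: a lower bound that is uniform in $c$.} The forms $E_1$ and $E_2$ are non-negative. Each $M_j$ is a weighted length. Its weight and the first two derivatives of the weight are $O(t^{-3})$, and they are supported in the ball of radius $2t$ around $x$. By \eqref{eq:weighted} and Fubini's theorem,
\[
\int_{\R^3}|\Levi M_j(h,h)|\,dx\le C\,G^{1,1}(h,h),
\]
with $C$ independent of $c$, $A$ and $t$. We have $|\Xi'|\le1$, $|M_2/W|\le1$ and $\gamma>0$. Hence $|E_0|\le C_0G^{1,1}$ with $C_0$ independent of $c$, and
\begin{equation}\label{eq:quasi}
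\Levi F_0\ge-C_0\,G^{1,1}\qquad\text{on all of }B_e .
\end{equation}

\emph{Step 2: the order of the three terms.} Fix $c$ and parametrize it by arclength. The scales $t\ge t_0$ contribute a differential operator of order two to $E_0$, and operators with smooth kernels to $E_1$ and $E_2$.

For $t\le t_0$ we use the coordinates of Lemma~\ref{lem:smooth}. By \eqref{eq:notsteep} and compactness, we may shrink $t_0$ so that $\Gamma$ is steep wherever $M_1+W\ge1$. On that set $M_2/W$ is smooth up to $t=0$, and $t^{2\nu}/W^3=t^{-\nu}(1+t^2m_2^2)^{-3/2}$.

We use the following fact. Let $\mu>0$, and let $\kappa(s,\tau,t)$ be smooth for $0\le t\le t_0$, with compact support in $\tau$. The operator
\begin{equation}\label{eq:model}
g\longmapsto\int_0^{t_0}t^\mu\int\kappa(s,\tau,t)\,g(s+t\tau)\,d\tau\,\frac{dt}t
\end{equation}
has the symbol $\int_0^{t_0}t^\mu\hat\kappa(s,-t\xi,t)\,dt/t$. Since $\hat\kappa$ decays rapidly in its second variable, this symbol lies in $S^{-\mu}_{1,0}$. For $|\xi|\ge1$ it agrees with $\int_0^\infty t^\mu\hat\kappa(s,-t\xi,0)\,dt/t$ modulo $S_{1,0}^{-\mu-1}$.

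By Lemma~\ref{lem:weighted}, $t^2\Levi M_j(h,h)$ is the integral over $\tau$ of a quadratic form in $(h,\nabla h)(s+t\tau)$ with smooth coefficients. Recall that $dx$ contains a factor $t^2$. Taking $s+t\tau$ as a new variable, we see that $E_0$ is given by a differential operator of order at most two with smooth coefficients.

Similarly, $t\,dM_j(k)$ is the integral of $k(s+t\tau)$ against a smooth kernel. We write the square in $E_1$ as a double integral over $\tau_1,\tau_2$. We take $s+t\tau_1$ and $\tau=\tau_2-\tau_1$ as new variables, and integrate out $\tau_1$, $w$ and $A$. The result is an operator of the form \eqref{eq:model} with $\mu=\gamma$, so $E_1$ has negative order.

For $E_2$, put $Yk=P\langle n,k\rangle+\langle\psi,k\rangle$. On steep arcs, Lemma~\ref{lem:weighted} and the integration by parts that led to \eqref{eq:small} give
\begin{equation}\label{eq:dM}
dM_2(k)=-\int\varphi(\zeta)\,Yk\,d\tau=-(-t)^{\nu+1}\int\phi(\zeta)\,P^{\nu+1}Yk\,d\tau .
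\end{equation}
The differential operator $P^{\nu+1}Y$ has order $\nu+2$. The same change of variables therefore turns $E_2$ into a sum of terms $\int\langle K_{jl}\nabla^jh,\nabla^lh\rangle ds$ with $j,l\le\nu+2$. Each $K_{jl}$ has the form \eqref{eq:model}, with
\[
\mu=\gamma+2-\nu+2(\nu+1)=2(\nu+2)-2r .
\]
Thus $E_2$ is given by a pseudodifferential operator of order $2r$.

\emph{Step 3: the principal symbol.} To find the symbol of $E_2$ modulo order $2r-1$, we keep the highest derivatives and set $t=0$ in all smooth coefficients. Then $\Gamma$ is a line, $\beta=\langle n,T\rangle$ is constant, $\zeta=\beta\tau-\langle n,w\rangle$, and $W=0$. For $k=k_0e^{i\xi s}$, with $k_0$ in the complexified normal plane, \eqref{eq:dM} gives
\[
|dM_2(k)|^2=\xi^2\beta^{-4}\,|\hat\varphi(t\xi/\beta)|^2\,|\langle n,k_0\rangle|^2 .
\]
Moreover $|\langle n,k_0\rangle|^2+|\langle n,Jk_0\rangle|^2=(1-\beta^2)|k_0|^2$. The principal symbol is therefore the scalar
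\[
\xi^2\int_0^\infty t^{2-2r}\int\Xi'(M_1)\frac{1-\beta^2}{\beta^4}\,|\hat\varphi(t\xi/\beta)|^2\,dw\,dA\,\frac{dt}t=C_1|\xi|^{2r},
\]
where
\[
C_1=\int_0^\infty t^{2-2r}|\hat\varphi(t)|^2\frac{dt}t\cdot\int\Xi'(M_1)\frac{1-\beta^2}{|\beta|^{2r+2}}\,dw\,dA .
\]
The first factor is finite because $\hat\varphi(t)=O(t^{\nu+1})$. The second is finite because $|\beta|$ is bounded below where $M_1\ge1$. Both are positive, since $M_1>1$ for all lines close to the $z$-axis. By the invariance of $dA$, the constant $C_1$ depends neither on $c$ nor on $s$.

Put $F=F_0/C_1$ and $\Lambda=2C_0/C_1$. Then (a) follows from \eqref{eq:quasi}, Lemma~\ref{lem:levi} and Theorem~\ref{thm:first}, and (b) follows from Steps 2 and 3. G\aa rding's inequality together with (a) gives the equivalence with $H^r$. Finally, $L_c$ is elliptic, self-adjoint and injective, hence bijective.
\end{proof}

\begin{question}
Are there K\"ahler metrics of order $r>1$ on the whole space $B_i$? The potential \eqref{eq:potential} sees only the sum of the sheets of a curve, so it is unsuitable near multiple covers. Are there K\"ahler metrics of order $0<r<1$?
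\end{question}

\section{Incompleteness of K\"ahler structures}\label{sec:incomplete}

A space of smooth curves is not expected to be metrically complete for a metric of finite order. The relevant question is whether a path of finite length can make a curve degenerate. For the metrics of \cite{BMM,Bru} the length of the curve stays away from zero along such a path, and for the metric of \cite{DRS} the curve stays embedded. We show that no K\"ahler metric has either property.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Let $G$ be a K\"ahler metric on $B_e$, for instance the restriction of one on $B_i$.
\begin{enumerate}[label=(\alph*)]
\item There is a path of round circles of finite length whose radii tend to zero.
\item If $G$ is Euclidean, then the concentric circles in a plane form a geodesic that reaches radius zero in finite time.
\item Every knot type contains a path of finite length that converges in $C^\infty$ to an immersed curve with a double point.
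\end{enumerate}
\end{theorem}

All three statements rest on the following area argument.

\begin{lemma}[Holomorphic annuli]\label{lem:annuli}
Let $u(\alpha,\tau,\ep)$ be a smooth map to $B_e$, defined for $\alpha\in S^1$, $|\tau|\le\tau_0$ and $0\le\ep\le\ep_0$ with $(\tau,\ep)\ne(0,0)$. Suppose that $u_\tau=Ju_\alpha$. Then for almost every $\alpha$ the path $\tau\mapsto u(\alpha,\tau,0)$, $0<\tau\le\tau_0$, has finite length.
\end{lemma}

\begin{proof}
For $\ep>0$ the integral of $u^*\Omega$ over the annulus at level $\ep$ is $\iint G(u_\tau,u_\tau)\,d\alpha\,d\tau$. By Stokes' theorem it differs from the integral at level $\ep_0$ by an integral over a part of the compact set $\{|\tau|=\tau_0\}$, on which $u$ is smooth. So it stays bounded as $\ep\to0$. By Fatou's lemma, $\iint G(u_\tau,u_\tau)\,d\alpha\,d\tau<\infty$ also at $\ep=0$. Hence almost every one of the paths has finite energy, and so finite length.
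\end{proof}

\subsection*{Collapsing circles}
The circles form a holomorphic family. This goes back to Laguerre; see \cite[Section~3]{DR}. We need the following form of it. For $Z=x+iy\in\C^3\setminus\R^3$, the equation
\[
(p-Z)\cdot(p-Z)=0,\qquad p\in\R^3,
\]
with the complex bilinear dot product, defines the circle with center $x$ and radius $|y|$ in the plane orthogonal to $n=y/|y|$. We orient it by $T=n\times v$, where $v=(p-x)/|y|$. Then $Jv=-n$ and $p-Z=|y|(v-in)$. Hence $h\mapsto(p-Z)\cdot h$ is a complex linear isomorphism from the normal plane to $\C$. A variation $\dot Z$ moves the circle with the normal velocity $h$ determined by $(p-Z)\cdot h=(p-Z)\cdot\dot Z$. So the map $\C^3\setminus\R^3\to B_e$ is holomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}(a) and (b)]
Apply Lemma~\ref{lem:annuli} to the circles
\[
Z=\big(\cos(\alpha+i\tau),\ \sin(\alpha+i\tau),\ i\ep\big).
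\]
Their radius is $(\sinh^2\tau+\ep^2)^{1/2}$, which proves (a).

Now let $G$ be Euclidean, and let $\Pi$ be the half-plane of circles $Z=(0,0,z+i\rho)$ with $\rho>0$. These circles are fixed by the rotations about the third axis, and the rotation-invariant normal fields along them are exactly the tangent vectors of $\Pi$. Averaging over these rotations is thus the $G$-orthogonal projection onto the tangent plane of $\Pi$.

The first variation of the energy of a path in $\Pi$ does not change when the variation field is averaged. So geodesics of $\Pi$ are geodesics of $B_e$. The induced metric on $\Pi$ is Hermitian and independent of $z$, so it has the form $g(\rho)(dz^2+d\rho^2)$. The lines $z=\mathrm{const}$ are therefore geodesics.

Let $k$ be tangent to the space of all circles at a point of $\Pi$. Averaging $k$ does not change the variation $d\rho(k)$ of the radius, hence $G(k,k)\ge g(\rho)\,d\rho(k)^2$. By invariance this inequality holds at every circle. Applied to the path from (a), it gives $\int_0^1\sqrt{g(\rho)}\,d\rho<\infty$, which is (b).
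\end{proof}

\subsection*{Self-intersections}
For a general knot no explicit holomorphic family is available. We obtain one by complexifying an orbit of rotations.

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}(c)]
Let $g_\alpha$ be the rotation by the angle $\alpha$ about the third axis, and let $V(p)=e_3\times p$ be its generator. Let $\vartheta$ be the corresponding angular coordinate near $p_0=e_1$, with $\vartheta(p_0)=0$.

Deform a knot of the given type until two short arcs touch tip to tip, in the position $p_0+(t,t^2,0)$ and $p_0+(0,-t^2,t)$. This gives an immersion $c$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its only double point is $c(0)=c(\pi)=p_0$, with $T(0)=e_1$ and $T(\pi)=e_3$.
\item The function $\vartheta\circ c$ has a non-degenerate minimum at $0$ and a non-degenerate maximum at $\pi$.
\item For small $\ep>0$, the curve $c^\ep(\theta)=g_{\ep\cos\theta}\,c(\theta)$, in which the tips are pulled apart, is a knot of the given type.
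\end{enumerate}
These properties persist under $C^2$-small changes of $c$ that keep the 1-jets at $0$ and $\pi$. We may therefore assume that $c$ is real analytic.

By the Cauchy--Kovalevskaya theorem and the compactness of $S^1$, the problem
\[
C_\tau=\frac{C_\theta}{|C_\theta|}\times V(C),\qquad C|_{\tau=0}=c^\ep,
\]
has an analytic solution $C(\theta,\tau,\ep)$ for small $|\tau|$ and $|\ep|$. The family $u=g_\alpha C$ satisfies $u_\alpha=V(u)$ and $u_\tau=T\times u_\alpha$, so it is holomorphic in $\alpha+i\tau$.

We claim that $C(\cdot,\tau,\ep)$ is embedded for all small $(\tau,\ep)\ne(0,0)$ with $\ep\ge0$. By (i), a double point can only occur for a pair of parameters $(\theta_1,\theta_2)$ close to $(0,\pi)$. The velocity $C_\tau$ is orthogonal to $V$, and hence to the gradient of $\vartheta$. For $\theta$ near $0$ or $\pi$ we thus have
\[
\vartheta\big(C(\theta,\tau,\ep)\big)=\vartheta(c(\theta))+\ep\cos\theta .
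\]
By (ii) this is non-negative at $\theta_1$ and non-positive at $\theta_2$. The two values agree only if $\ep=0$ and $(\theta_1,\theta_2)=(0,\pi)$. In that case
\[
C(0,\tau,0)-C(\pi,\tau,0)=\tau\,(e_1-e_3)\times e_2+O(\tau^2),
\]
which is non-zero for small $\tau\ne0$. This proves the claim.

The set of these parameters is connected, so by (iii) all the curves have the given knot type. Lemma~\ref{lem:annuli} now provides a path of finite length that converges to $g_\alpha c$.
\end{proof}

\begin{remark}[Knot energies]
If $\Levi F\ge0$, then $F\circ u$ is subharmonic on each of the annuli just constructed, by Lemma~\ref{lem:levi}. By the maximum principle, $F(c^\ep)$ is bounded above as $\ep\to0$. Hence a smooth energy that tends to $+\infty$ at self-intersections is not plurisubharmonic on any knot type.
\end{remark}

Theorems~\ref{thm:first}, \ref{thm:local}, \ref{thm:higher} and \ref{thm:incomplete} together prove the Main Theorem.

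\end{document}
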